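# Real positivity and Olsen's problem on compact perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1977 C. L. Olsen asked whether, given a Hilbert space operator $T$ and a polynomial $p$, there is a compact $K$ with $\|p(T+K)\|=\|p(T)\|_e$, and whether one $K$ can serve for all polynomials. We answer the second question negatively. For an explicit block Toeplitz operator, no $K$ serves even for one cubic and one quartic together. We answer the first question positively unless $\|p(T)\|_e$ is attained by $|p|$ at a degenerate critical point in the essential spectrum. In particular, the answer is positive for every $T$ whenever $p'$ has only simple zeros. Both results use the idea of Blecher and Read that the set $\{a:\|1-a\|\le1\}$ behaves like a positive cone.

## 1. Introduction

Let $H$ be a separable infinite-dimensional complex Hilbert space, $\mathcal K$ the compact operators, and $\mathcal Q=B(H)/\mathcal K$. Write $\dot T$ for the class of $T$, and put $\|T\|_e=\|\dot T\|$ and $\sigma_e(T)=\sigma(\dot T)$. Olsen [O2] asked two questions, which we state as in [LS].

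**Question 1.** Given $T$ and a polynomial $p$, is there $K\in\mathcal K$ with $\|p(T+K)\|=\|p(T)\|_e$?

**Question 2.** Can $K$ be chosen independently of $p$?

### Previous results

The following list is based on the account in [LS] and the later paper [M2].

* Question 1 has a positive answer if $p(T)$ is compact (Olsen [O1]).
* Both questions have positive answers for special classes, including essentially normal, subnormal and $n$-normal operators [OP, O2].
* For arbitrary $T$, one $K$ serves for all linear polynomials [CSSW]. One $K$ also serves for finitely many monomials, and for all monomials if $\dot T$ is not quasinilpotent (Akemann–Pedersen [AP]; see also Müller [M1, M2]).
* Loring and Shulman [LS] proved that $\inf_K\|p(T+K)\|=\|p(T)\|_e$ always. They also proved that one $K$ serves for $p_1,\dots,p_n$ if each $p_j(\dot T)$ has spectral radius strictly smaller than its norm.
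* Smith and Ward [SW] gave a counterexample to an analogue of Question 2 in a block-diagonal algebra in place of $B(H)$, using infinitely many polynomials.

The Smith–Ward problem on matrix ranges, recently answered negatively by Scherer [S], is a different problem. It concerns linear polynomials with matrix coefficients.

### New results

**Theorem A.** Let
$$p(w)=w^3,\qquad q(w)=w^3+\tfrac12w(1-w^3).$$
There is a Toeplitz operator $T$ with continuous $3\times3$ matrix symbol such that $\|p(T)\|_e=\|q(T)\|_e=1$, but
$$\max\{\|p(T+K)\|,\ \|q(T+K)\|\}>1\quad\text{for every }K\in\mathcal K.$$
Thus Question 2 has a negative answer, already for two polynomials.

**Theorem B.** Let $T\in B(H)$ and let $p$ be a nonconstant polynomial. Suppose there is no $\lambda\in\sigma_e(T)$ with
$$p'(\lambda)=p''(\lambda)=0\quad\text{and}\quad |p(\lambda)|=\|p(T)\|_e>0.$$
Then $\|p(T+K)\|=\|p(T)\|_e$ for some $K\in\mathcal K$.

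Theorem B has the following consequences.

1. Question 1 has a positive answer **for every $T$** if every multiple zero of $p'$ is a zero of $p$. This covers all quadratics, all polynomials with only real zeros, and a Zariski-open dense set of polynomials in each degree. To my knowledge, such a statement was previously known only for polynomials of the form $c(w-w_0)^n$.
2. For an arbitrary $p$ of degree $n$, the answer is positive whenever $\|p(T)\|_e$ avoids a set of at most $(n-1)/2$ numbers depending only on $p$.
3. Each polynomial in Theorem A, taken alone, has a positive answer for every operator.

Question 1 is not settled here in the case excluded from Theorem B.

### Method

Blecher and Read [BR] treat $\mathfrak F=\{a:\|1-a\|\le1\}$ as a substitute for the positive cone. Its elements have roots, which become nearly selfadjoint and converge to a support projection. The condition $\|p(X)\|\le1$ says exactly that $1-p(X)\in\mathfrak F$.

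For Theorem A, we show that an exact solution $X=T+K$ is reduced by such a support projection, and that this contradicts a Fredholm index. For Theorem B, we use the order properties of $\mathfrak F$ to reduce the problem at a critical point to one about elements with accretive square.

Besides standard operator theory, we use four published results.

* If $p(T)$ is compact, then $p(T+K)=0$ for some compact $K$ [O1].
* $\inf_{K\in\mathcal K}\|p(T+K)\|=\|p(T)\|_e$ [LS].
* $\mathcal K$ has a sequential approximate unit of positive contractions that asymptotically commutes with any given separable subset of $B(H)$ [Ar].
* The minimax identity holds for a real function that is affine in each of two variables and continuous in one that ranges over a compact convex set [F].

An element $b$ is *accretive* if $\operatorname{Re}b=(b+b^*)/2\ge0$. In that case
$$\|t(b+t)^{-1}\|\le1,\qquad \|b(b+t)^{-1}\|\le1\qquad(t>0).\tag{1.1}$$

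## 2. Proof of Theorem A

### 2.1 Roots and supports

We recall some facts from [BR, §§1–2]. If $A\in B(H)$ lies in $\mathfrak F$, then
$$A^*A\le2\operatorname{Re}A,\qquad AA^*\le2\operatorname{Re}A.\tag{2.1}$$
Hence $\ker A=\ker A^*$. Let $s(A)$ be the projection onto $\overline{\operatorname{ran}A}=(\ker A)^\perp$. An operator commuting with $A$ preserves both $\ker A$ and $\overline{\operatorname{ran}A}$, so it commutes with $s(A)$.

The roots $A^{1/n}$ are defined by the disc algebra calculus of the contraction $1-A$. They satisfy
$$A^{1/n}\to s(A)\ \text{strongly},\qquad \|\operatorname{Im}A^{1/n}\|\le2^{1/n}\sin\frac{\pi}{2n}.\tag{2.2}$$
Indeed, the roots are uniformly bounded, vanish on $\ker A$, and satisfy $A^{1/n}A\to A$ in norm. The inequality follows from the scalar one by taking a unitary dilation of $1-A$.

**Lemma 2.1.** Let $p,q$ be as in Theorem A, and suppose $\|p(X)\|\le1$ and $\|q(X)\|\le1$. Put
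$$\Lambda=\log(1-X/2)=-\sum_{k\ge1}\frac{X^k}{k2^k}.$$
Then there is an orthogonal projection $P$ commuting with $X$ such that
$$(1-X^3)(1-P)=0,\qquad \|(\operatorname{Im}\Lambda)P\|\le\pi.$$

*Proof.* The operator $X$ is power bounded, so the series converges. Both
$$A=1-X^3\quad\text{and}\quad B=1-q(X)=(1-X/2)A$$
lie in $\mathfrak F$. Put $P=s(A)$. Only the inequality needs proof.

For $\varepsilon>0$ let $U_\varepsilon=A(A+\varepsilon)^{-1}$. These contractions vanish on $\ker A$ and satisfy $\|U_\varepsilon A-A\|\le\varepsilon$. So $U_\varepsilon\to P$ strongly. We have
$$B+\varepsilon=(1-XU_\varepsilon/2)(A+\varepsilon).$$
Both factors on the right are holomorphic functions of $X$ with strictly positive real part on $\sigma(X)$. Principal roots of such functions multiply, so
$$(B+\varepsilon)^{1/n}=\sum_{k\ge0}\binom{1/n}{k}(-X/2)^kU_\varepsilon^k\,(A+\varepsilon)^{1/n}.$$

Let $\varepsilon\to0$. The roots of $A+\varepsilon$ and $B+\varepsilon$ converge in norm by von Neumann's inequality. The series converges strongly by dominated convergence. Since $PA^{1/n}=A^{1/n}$, we obtain $B^{1/n}=e^{\Lambda/n}A^{1/n}$. Therefore
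$$n(B^{1/n}-A^{1/n})=n(e^{\Lambda/n}-1)A^{1/n}\longrightarrow\Lambda P\quad\text{strongly}.$$
The imaginary parts converge weakly to $(\operatorname{Im}\Lambda)P$. By (2.2) their norms are at most $2n\,2^{1/n}\sin(\pi/2n)$, which tends to $\pi$. ∎

### 2.2 The operator

Define continuous functions of $e^{i\theta}\in\mathbb T$ by
$$\alpha=9-\tfrac{15}{2}\cos\theta,\qquad \beta=1+\tfrac14\sin\theta,\qquad \gamma=\frac1{\beta\max(\alpha,2)},$$
and put
$$F=\begin{pmatrix}0&0&\gamma\\ \alpha&0&0\\0&\beta&0\end{pmatrix}.$$
Let $T$ be the Toeplitz operator with symbol $F$ on $H^2\otimes\mathbb C^3$.

The map taking a symbol to the class of its Toeplitz operator embeds $M_3(C(\mathbb T))$ in $\mathcal Q$ as a unital $C^*$-subalgebra. We identify this algebra with its image, so $\dot T=F$. The unitary $u=e^{i\theta}I$ has Fredholm index $-3$. We need three facts.

**(a) $\|p(F)\|=\|q(F)\|=1$.** We have $F^3=\omega I$, where $\omega=\min(1,\alpha/2)\in[3/4,1]$. Hence
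$$q(F)=\omega I+(1-\omega)F/2.$$
Where $\alpha\ge2$, both $p(F)$ and $q(F)$ equal $I$. Where $\alpha<2$, the matrix $F$ has norm $\alpha<2$, so $q(F)$ is a convex combination of contractions.

**(b) $C^*(1,F)=M_3(C(\mathbb T))$.** We have $F^*F=\operatorname{diag}(\alpha^2,\beta^2,\gamma^2)$ and
$$0<\gamma\le\tfrac23<\tfrac34\le\beta\le\tfrac54<\tfrac32\le\alpha.$$
Functional calculus gives the diagonal matrix units $E_{jj}$, as well as $\alpha^{\pm1}E_{11}$ and $\beta^{\pm1}E_{22}$. Multiplying by $F$ gives $E_{21}$ and $E_{32}$, and hence all matrix units. Finally, $1,\alpha,\beta$ generate $C(\mathbb T)$.

**(c) $\|\operatorname{Im}\log(1-F/2)\|>4$.** At $\theta=\pi$ we have $\alpha=33/2$ and $F^3=I$. So at this point
$$-\log(1-F/2)=c_0I+c_1F+c_2F^2,\qquad c_j=\sum_{k\ge1,\ k\equiv j\ (3)}\frac1{k2^k}.$$
The $(2,1)$ entry is $c_1\alpha$ and the $(1,2)$ entry is $c_2/\alpha$. Since $c_1\ge1/2$ and $0<c_2<1$, the $(2,1)$ entry of the imaginary part has modulus at least $\frac12(\frac{33}4-\frac2{33})>4$.

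### 2.3 The obstruction

Suppose that $X=T+K$ satisfies $\|p(X)\|\le1$ and $\|q(X)\|\le1$. Take $P$ from Lemma 2.1. The projection $\dot P$ commutes with $F$, so by (b) it commutes with $M_3(C(\mathbb T))$. Thus
$$G\mapsto G\dot P\qquad\text{and}\qquad G\mapsto G(1-\dot P)$$
are $*$-homomorphisms on $M_3(C(\mathbb T))$.

The first is not isometric, by (c) and Lemma 2.1. The second annihilates $1-F^3\ne0$. So both have nonzero kernel. Hence there are nonempty open arcs $I_1,I_2$ such that the $j$-th map annihilates all functions vanishing off $I_j$.

Choose real $h_j\in C(\mathbb T)$ with $\exp(ih_j)=e^{i\theta}$ off $I_j$. Then
$$u=\exp\big(ih_1\dot P+ih_2(1-\dot P)\big),$$
so $u$ has index zero. This contradiction proves Theorem A. ∎

## 3. Lifting along a path

We turn to Theorem B. The first step reduces it to a perturbation problem in $\mathcal Q$, using the quasicentral approximate unit technique of [Ar].

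**Lemma 3.1.** Let $(x_\delta)_{0\le\delta\le\delta_0}$ be a norm-continuous path in $\mathcal Q$ with $\|p(x_\delta)\|<1$ for all $\delta>0$. Then $x_0$ has a lift $X\in B(H)$ with $\|p(X)\|\le1$.

*Proof.* Fix $C\in B(H)$ and $r>0$. Put
$$N(X)=\max\{\|p(X)\|,\ \|X-C\|/r\},$$
and define $N$ on $\mathcal Q$ in the same way, using $\dot C$.

*Claim.* If $N(X)<1$, and $N<1$ along a path from $\dot X$ to $x'$, then $x'$ has a lift $X'$ with $N(X')<1$.

The set $\{N<1\}$ is open, so we may take the path to be polygonal. It then suffices to treat one segment. Let $D$ lift $x'-\dot X$, and let $\mathcal B=C^*(1,X,C,D,\mathcal K)$. Let $(e_j)$ be an approximate unit of $\mathcal K$ that is quasicentral for $\mathcal B$. Each $X_j=X+(1-e_j)D$ lifts $x'$.

In $\ell^\infty(\mathcal B)/c_0(\mathcal B)$, consider the $C^*$-algebra generated by the constant sequences and $e=(e_j)$. In this algebra $e$ is central and $(1-e)\mathcal K=0$. An irreducible representation $\rho$ sends $e$ to a scalar $t\in[0,1]$.

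* If $t=1$, then $\rho$ sends $(X_j)$ to $\rho(X)$.
* If $t<1$, then $\rho$ annihilates $\mathcal K$ and sends $(X_j)$ to the image of $\dot X+(1-t)\dot D$.

Consequently
$$\limsup_jN(X_j)\le\max\Big\{N(X),\ \max_{0\le t\le1}N(\dot X+t\dot D)\Big\}<1,$$
which proves the claim.

Choose $\delta_n\downarrow0$ such that $\|x_\delta-x_0\|<2^{-n-1}$ for $\delta\le\delta_n$. By [LS], $x_{\delta_1}$ has a lift $Y_1$ with $\|p(Y_1)\|<1$. Apply the claim inductively with $X=C=Y_n$ and $r=2^{-n}$. This gives lifts $Y_n$ of $x_{\delta_n}$ with $\|p(Y_n)\|<1$ and $\|Y_{n+1}-Y_n\|<2^{-n}$. Their limit is the required lift. ∎

## 4. Elements with accretive square

The next proposition provides a substitute for $\sqrt{z^2+\delta}$ that stays close to $z$. Functional calculus cannot do this, as a nonzero $z$ with $z^2=0$ shows. All $O$ and $o$ estimates below are in norm, as $\delta\downarrow0$.

**Proposition 4.1.** Let $z\in\mathcal Q$, and suppose that $z^2$ is similar to an accretive element. Then there is a continuous family $z_\delta\in\mathcal Q$, defined for small $\delta>0$, such that $z_\delta\to z$ and
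$$z_\delta^2=z^2+\delta+o(\delta),\tag{4.1}$$
$$z^4(z_\delta-z)=\tfrac\delta2z^3+o(\delta),\qquad (z_\delta-z)z^4=\tfrac\delta2z^3+o(\delta).\tag{4.2}$$

*Proof.* The conclusions are invariant under similarity, so assume $z^2$ is accretive. Represent $\mathcal Q$ faithfully on a Hilbert space. Put
$$M=\|z\|+1,\qquad \ell=\log(1/\delta),\qquad \kappa=\ell^{1/18}.$$
Thus $\kappa\to\infty$, more slowly than any negative power of $\delta$.

**Step 1: making the square strictly accretive.** Write $z=h+ik$ with $h,k$ selfadjoint. Then $h^2-k^2=\operatorname{Re}z^2\ge0$. Borel functional calculus applied to a selfadjoint lift of $h$ gives a selfadjoint unitary $J\in\mathcal Q$ with $Jh=hJ=|h|$. Put $t=\delta/\kappa$ and
$$R_\delta=J\big((h^2+t)^{1/2}-|h|\big).$$
This element is selfadjoint, and
$$(h+R_\delta)^2=h^2+t,\qquad \|R_\delta\|\le\sqrt t,\qquad \|kR_\delta\|\le\|hR_\delta\|\le t/2.$$
It follows that
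$$\operatorname{Re}(z+R_\delta)^2\ge\delta/\kappa,\qquad \|zR_\delta\|,\ \|R_\delta z\|,\ \|R_\delta^2\|\le\delta/\kappa.\tag{4.3}$$

**Step 2: an approximate solution of $sv+vs=1$.** Let $\mathcal U_\delta$ be the open set of $s\in\mathcal Q$ with $\|s\|<M$ and $\min\sigma(\operatorname{Re}s^2)>\delta/(2\kappa)$. We construct $v=v_\delta(s)$ such that, uniformly for $s\in\mathcal U_\delta$,
$$sv+vs=1+o(1),\quad \delta v=o(1),\quad s^4v=\tfrac12s^3+o(1),\quad vs^4=\tfrac12s^3+o(1).\tag{4.4}$$

Put
$$b=s^2,\qquad g=\kappa\delta\,(b+\kappa\delta)^{-1},\qquad B=\kappa^4\delta\,b\,(b+\kappa^4\delta)^{-1}.$$
These elements commute with $s$, and $b-B=b^2(b+\kappa^4\delta)^{-1}$. By (1.1) and the definition of $\mathcal U_\delta$,
$$\|g\|\le1,\quad \|bg\|\le\kappa\delta,\quad \|B\|\le\kappa^4\delta,\quad \|(b-B)g^2\|\le\frac{\delta}{\kappa^2},\quad \|b^{-1}\|\le\frac{2\kappa}\delta.\tag{4.5}$$

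For $r>0$ put
$$V_r=(s^*s+r)^{-1}s^*,\qquad P_r=V_rs,\qquad P_r'=sV_r.$$
Then $P_r$ and $P_r'$ are positive contractions, and $\|V_r\|\le1/(2\sqrt r)$. Also $s(1-P_r)=(1-P_r')s$, and this element has norm at most $\sqrt r/2$. Define
$$W_r=s(1-P_r)+BV_r+V_rB-P_rBV_r.$$
The map $W\mapsto sW+Ws$ acts on these four terms as follows:
$$\begin{aligned}
s(1-P_r)&\mapsto b(1-P_r)+(1-P_r')b, & BV_r&\mapsto BP_r'+BP_r,\\
V_rB&\mapsto P_r'B+P_rB, & P_rBV_r&\mapsto P_r'BP_r'+P_rBP_r.
\end{aligned}$$
Hence
$$sW_r+W_rs-2b=-(b-B)P_r-P_r'(b-B)+P_rB(1-P_r)+(1-P_r')BP_r'.\tag{4.6}$$

The last two terms become small after averaging over $r$. Let $\mathbb E$ denote integration against the probability measure $dr/(\ell r)$ on $[\delta^{3/2},\delta^{1/2}]$. Put $\Delta_r=P_{r/\ell}-P_r$, a positive contraction. Then
$$P_rB(1-P_r)=V_rB\,s(1-P_{r/\ell})+P_rB\Delta_r.$$
The first summand has norm at most $\|B\|/(4\sqrt\ell)$. For the second, we use
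$$\int_0^\infty\Big(\frac d{d+r/\ell}-\frac d{d+r}\Big)\frac{dr}r=\log\ell\qquad(d>0),$$
which gives $\mathbb E\Delta_r\le(\log\ell)/\ell$. So for every unit vector $\xi$,
$$\mathbb E\|\Delta_r\xi\|\le\big(\mathbb E\langle\Delta_r\xi,\xi\rangle\big)^{1/2}\le\big((\log\ell)/\ell\big)^{1/2}.$$
For small $\delta$ we conclude that
$$\|\mathbb E\,P_rB(1-P_r)\|\le\|B\|\,\ell^{-1/3}\le\delta/\kappa^2.$$
Applying the same argument to $s^*,B^*$ and taking adjoints gives the same bound for $\mathbb E\,(1-P_r')BP_r'$.

Put $W=\mathbb EW_r$. By (4.5), (4.6) and the bounds above,
$$\|W\|\le2\kappa^4\delta^{1/4},\qquad \|g^2(sW+Ws-2b)g^2\|\le4\delta/\kappa^2.$$
Now define
$$v=\tfrac12b^{-1}\big(g^2Wg^2+s(1-g^4)\big).$$
Since $b^{-1}(1-g)=(b+\kappa\delta)^{-1}$, we have $\|b^{-1}(1-g^4)\|\le4/(\kappa\delta)$. Using (4.5) again,
$$\begin{aligned}
\|sv+vs-1\|&\le4/\kappa, & \delta\|v\|&\le\kappa\|W\|+2M/\kappa,\\
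\|b^2v-\tfrac12s^3\|&\le\kappa\delta(\|W\|+M), & \|vb^2-\tfrac12s^3\|&\le\kappa^3\delta\|W\|+\kappa\delta M.
\end{aligned}$$
This proves (4.4). The formulas also show that $v_\delta(s)$ is a real $C^1$ function of $(\delta,s)$.

**Step 3: the flow.** Solve the differential equation
$$s'(\tau)=v_\delta(s(\tau)),\qquad s(0)=z+R_\delta,\qquad 0\le\tau\le\delta.$$
As long as the solution exists, (4.4) gives $(s^2)'=1+o(1)$ and $s(\tau)=z+o(1)$. By (4.3), for small $\delta$ it therefore stays in the closed subset
$$\{s:\operatorname{Re}s^2\ge\delta/\kappa,\ \|s-z\|\le1/2\}$$
of $\mathcal U_\delta$. The vector field is bounded and locally Lipschitz, so the solution exists on all of $[0,\delta]$.

Put $z_\delta=s(\delta)$. This depends continuously on $\delta$ and tends to $z$. Integrating $(s^2)'$ and using (4.3) gives (4.1).

Along the solution we have $z^4=s^4+O(\delta)$. By (4.4), both $z^4s'$ and $s'z^4$ then equal $\frac12z^3+o(1)$. Integrating and using (4.3) gives (4.2). ∎

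## 5. Proof of Theorem B

If $\|p(T)\|_e=0$, apply [O1]. Otherwise rescale $p$ so that $\|p(T)\|_e=1$. Put $x=\dot T$ and $y=p(x)$.

Let $L$ be the union of $\sigma(x)$ and the bounded components of its complement. Let $\mathcal O$ be the algebra of functions holomorphic near $L$. Since $\mathbb C\setminus L$ is connected, every function in $\mathcal O$ with no zeros on $L$ has a square root in $\mathcal O$.

By the maximum principle, $|p|\le1$ on $L$, with equality only at points of $\sigma(x)$. Let
$$Z=\{\lambda\in L:\ |p(\lambda)|=1,\ p'(\lambda)=0\}.$$
This set is finite and may be empty. By hypothesis, $p''\ne0$ on $Z$.

### 5.1 A coordinate at a critical point

**Lemma 5.1.** Let $\lambda\in Z$ and $a=1-p/p(\lambda)$. There is $\zeta\in\mathcal O$ such that:

1. $\lambda$ is the only zero of $\zeta$ in $L$, and it is simple;
2. $\zeta(w)^2=a(w)+O((w-\lambda)^4)$ as $w\to\lambda$;
3. $\zeta(x)^2$ is similar to an accretive element.

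*Proof.* The polynomial $a$ has a zero of order exactly two at $\lambda$. Choose a polynomial $f$ that vanishes to order at least $4$ at $\lambda$, and such that $e=1-f$ vanishes to order at least $2m$ at every other zero of $a$ of order $m$. Then $ef=a^2c$ for a polynomial $c$. Put $b=a+\varepsilon f$.

For small $\varepsilon>0$, the only zero of $b$ in $L$ is a double zero at $\lambda$. Indeed, $|f|\le|a|/2$ near $\lambda$. Near the other zeros of $a$ we have $\operatorname{Re}f>0$, while $\operatorname{Re}a\ge0$ on $L$. On the rest of $L$, $|a|$ is bounded below. Therefore
$$\zeta=(w-\lambda)\sqrt{b/(w-\lambda)^2}$$
belongs to $\mathcal O$ and satisfies (1) and (2).

For (3), we use the same letters for the polynomials evaluated at $x$. Then $a\in\mathfrak F$. Put $G=e^*e+f^*f$, so that $G\ge1/2$. For a vector $\xi$ in a faithful representation, put
$$d=\operatorname{Re}\langle Ga\xi,\xi\rangle=\operatorname{Re}\langle ae\xi,e\xi\rangle+\operatorname{Re}\langle af\xi,f\xi\rangle\ge0.$$
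By (2.1),
$$\|ae\xi\|^2+\|af\xi\|^2\le2d,\qquad \|a^*e\xi\|^2+\|a^*f\xi\|^2\le2d.$$
Hence $\|a\xi\|\le2\sqrt d$ and $\|a^*(e-f)\xi\|\le2\sqrt d$. Since $Gf=f^*f+(e-f)^*aca$, we get
$$\operatorname{Re}\langle Gb\xi,\xi\rangle\ge(1-4\varepsilon\|c\|)\,d.$$
So $G^{1/2}bG^{-1/2}$ is accretive for small $\varepsilon$. ∎

### 5.2 Perturbing at the critical points

**Lemma 5.2.** There are a continuous family $d_\delta\to0$ in $\mathcal Q$ and a function $\phi\in\mathcal O$ such that $\phi=-p$ on $Z$ and
$$p(x+d_\delta)=y+\delta\phi(x)+o(\delta).$$

*Proof.* If $Z$ is empty, take $d_\delta=0$ and $\phi=0$.

**One critical point.** Fix $\lambda\in Z$ and take $a,\zeta$ from Lemma 5.1. Put $z=\zeta(x)$ and take $z_\delta$ from Proposition 4.1. Let $\psi$ be the cubic Taylor polynomial at $0$ of the local inverse of $\zeta$ at $\lambda$. Then $m(w)=w-\psi(\zeta(w))$ lies in $\zeta^4\mathcal O$, and $a(\psi(t))=t^2+O(t^4)$. Put
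$$d^\lambda_\delta=\psi(z_\delta)-\psi(z),\qquad\text{so that}\qquad x+d_\delta^\lambda=\psi(z_\delta)+m(x).$$

Say that a family has *type* $(h_0,h_1)$, where $h_0\in\zeta^4\mathcal O$ and $h_1\in\mathcal O$, if it equals $h_0(x)+\delta h_1(x)+o(\delta)$. By (4.2), multiplying such a family on either side by $z_\delta$ gives a family of type
$$\big(\zeta h_0,\ \zeta h_1+h_0/(2\zeta)\big).\tag{5.1}$$
Multiplying on either side by $m(x)$ gives type $(mh_0,mh_1)$. The constant family $m(x)$ has type $(m,0)$. By (4.1), $z_\delta^4$ has type $(\zeta^4,2\zeta^2)$.

By induction, a word with $n$ letters $z_\delta$ and $l$ letters $m(x)$ equals
$$(\zeta^nm^l)(x)+\frac{n\delta}2(\zeta^{n-2}m^l)(x)+o(\delta),\tag{5.2}$$
provided $l\ge1$ or $n\ge4$. By (4.1), the same formula holds for the word $z_\delta^2$.

Since $a(\psi(t))=t^2+O(t^4)$, these are the only nonconstant words in the expansion of $p(\psi(z_\delta)+m(x))$. The coefficient of $\delta$ in (5.2) is obtained by differentiating formally in $\zeta$ and dividing by $2\zeta$. Summing over the words gives
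$$p(x+d_\delta^\lambda)=y+\delta\phi_\lambda(x)+o(\delta),\qquad \phi_\lambda=\frac{p'\cdot(\psi'\circ\zeta)}{2\zeta}\in\mathcal O.$$
The function $\phi_\lambda$ vanishes on $Z\setminus\{\lambda\}$. Near $\lambda$ we have $p'=-p(\lambda)\big(2\zeta\zeta'+O(\zeta^3)\big)$, and $\psi'(0)\zeta'(\lambda)=1$. Hence $\phi_\lambda(\lambda)=-p(\lambda)$.

**Several critical points.** Apply (5.1) repeatedly, starting from type $((w-\lambda)^4,0)$. This shows that
$$(x-\lambda)^4d_\delta^\lambda=O(\delta),\qquad d_\delta^\lambda(x-\lambda)^4=O(\delta).$$
For distinct $\lambda,\mu\in Z$, there are polynomials $c_1,c_2$ with $1=(w-\lambda)^4c_1+(w-\mu)^4c_2$. Inserting this identity gives
$$d_\delta^\lambda\,x^k\,d_\delta^\mu=o(\delta)\qquad(k\ge0).$$
So all mixed terms in the expansion of $p(x+\sum_\lambda d^\lambda_\delta)$ are $o(\delta)$. Take $d_\delta=\sum_\lambda d_\delta^\lambda$ and $\phi=\sum_\lambda\phi_\lambda$. ∎

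### 5.3 First-order obstructions are supported on $Z$

Write $p(w)=\sum_np_nw^n$. The derivative of $p$ at $x$ is the linear map
$$\Psi(W)=\sum_np_n\sum_{i+j=n-1}x^iWx^j\qquad(W\in\mathcal Q).$$
Let $S$ be the set of states $\varphi$ of $\mathcal Q$ with $\varphi(y^*y)=1$. It is nonempty, convex and weak\* compact.

**Lemma 5.3.** Suppose that $\varphi\in S$ and $\varphi(y^*\Psi(W))=0$ for all $W\in\mathcal Q$. Then $\varphi(y^*h(x))=0$ for every $h\in\mathcal O$ that vanishes on $Z$.

*Proof.* Work in the GNS representation of $\varphi$, with cyclic vector $\xi$. Since $y$ is a contraction, $y^*y\xi=\xi$. For $C\in\mathcal Q$ we have $\Psi(xC-Cx)=yC-Cy$. The hypothesis therefore gives
$$\varphi(C)=\varphi(y^*Cy)\qquad(C\in\mathcal Q).$$
So $U(C\xi)=Cy\xi$ defines an isometry commuting with the representation. It is unitary, because $U(Cy^*\xi)=C\xi$.

Let $\mathcal M$ be the closed span of the vectors $U^kf(x)\xi$, for $k\in\mathbb Z$ and $f\in\mathcal O$. On $\mathcal M$ we have $y=U$. Since $y$ is a contraction, we also have $y^*=U^{-1}$ on $\mathcal M$. Taking $W=f(x)y^k$ and $W=f(x)y^{*k}$ in the hypothesis gives
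$$\langle(p'f)(x)\,U^k\xi,\ y\xi\rangle=0\qquad(k\in\mathbb Z,\ f\in\mathcal O).\tag{5.3}$$
By approximation, $U^k$ can be replaced here by any continuous function of $U$.

Let $R(t)=\prod_\mu(t-p(\mu))$, where $\mu$ runs over the zeros of $p'$ in $L\setminus Z$, counted with multiplicity. Each $|p(\mu)|<1$, so $R$ has no zeros on $\mathbb T$. The zeros of $p'$ in $Z$ are simple, so $h\cdot(R\circ p)=p'f$ for some $f\in\mathcal O$. Use this $f$ in (5.3), with $R(U)^{-1}$ in place of $U^k$. The result is $\langle h(x)\xi,y\xi\rangle=0$. ∎

### 5.4 Conclusion

Take $d_\delta$ and $\phi$ from Lemma 5.2. For $\varphi\in S$ and $W\in\mathcal Q$ put
$$\Gamma(\varphi,W)=\operatorname{Re}\varphi\big(y^*(\phi(x)+\Psi(W))\big).$$
If $\varphi$ satisfies the hypothesis of Lemma 5.3, apply that lemma to $h=\phi+p$. It gives $\Gamma(\varphi,W)=-\varphi(y^*y)=-1$ for all $W$. For every other $\varphi\in S$ we have $\inf_W\Gamma(\varphi,W)=-\infty$.

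By the minimax theorem, there is a single $W\in\mathcal Q$ such that $E=\phi(x)+\Psi(W)$ satisfies
$$\operatorname{Re}\varphi(y^*E)\le-\tfrac12\qquad(\varphi\in S).\tag{5.4}$$
Put $x_\delta=x+d_\delta+\delta W$ and $x_0=x$. This is a continuous path, and
$$p(x_\delta)=y+\delta E+o(\delta).$$

We claim that $\|p(x_\delta)\|<1$ for all small $\delta>0$. Otherwise there are $\delta_n\downarrow0$ and states $\varphi_n$ with
$$1\le\varphi_n\big(p(x_{\delta_n})^*p(x_{\delta_n})\big)=\varphi_n(y^*y)+2\delta_n\operatorname{Re}\varphi_n(y^*E)+o(\delta_n).$$
Since $\varphi_n(y^*y)\le1$, it follows that $\varphi_n(y^*y)\to1$ and $\liminf_n\operatorname{Re}\varphi_n(y^*E)\ge0$. Any weak\* cluster point of $(\varphi_n)$ then lies in $S$ and violates (5.4). This proves the claim.

By Lemma 3.1, $x$ has a lift $T+K$ with $\|p(T+K)\|\le1=\|p(T)\|_e$. The reverse inequality is automatic. This proves Theorem B. ∎

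**The remaining case.** The simplest case of Question 1 left open is $p(w)=1-w^3$, with $0\in\sigma_e(T)$ and $\|1-T^3\|_e=1$. To treat degenerate critical points by the present method, one would need an analogue of Proposition 4.1 for higher powers.

## References

[AP] C. A. Akemann and G. K. Pedersen, *Ideal perturbations of elements in C\*-algebras*, Math. Scand. 41 (1977), 117–139.

[Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.

[BR] D. P. Blecher and C. J. Read, *Operator algebras with contractive approximate identities*, J. Funct. Anal. 261 (2011), 188–217.

[CSSW] C. K. Chui, P. W. Smith, R. R. Smith and J. D. Ward, *L-ideals and numerical range preservation*, Illinois J. Math. 21 (1977), 365–373.

[F] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42–47.

[LS] T. Loring and T. Shulman, *A generalized spectral radius formula and Olsen's question*, J. Funct. Anal. 262 (2012), 719–731; arXiv:1007.4655.

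[M1] V. Müller, *The joint essential numerical range, compact perturbations, and the Olsen problem*, Studia Math. 197 (2010), 275–290.

[M2] V. Müller, *Olsen's problem and essentially power bounded operators*, Preprint 8-2014, Institute of Mathematics, Prague.

[O1] C. L. Olsen, *A structure theorem for polynomially compact operators*, Amer. J. Math. 93 (1971), 686–698.

[O2] C. L. Olsen, *Norms of compact perturbations of operators*, Pacific J. Math. 68 (1977), 209–228.

[OP] C. L. Olsen and J. K. Plastiras, *Quasialgebraic operators, compact perturbations, and the essential norm*, Michigan Math. J. 21 (1974), 385–397.

[S] M. Scherer, *A three-dimensional operator system without the Smith–Ward property*, arXiv:2607.04274.

[SW] R. R. Smith and J. D. Ward, *A note on polynomial operator approximation*, Proc. Amer. Math. Soc. 88 (1983), 491–494.
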